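# Reversible Poisson–Kirchhoff systems: classification and infinite intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer, Casse, Enriquez and Singh gave sufficient conditions for a Poisson–Kirchhoff system to be reversible, for finite weight measures that are absolutely continuous or supported on ℤ. We prove a necessary and sufficient condition, with no regularity assumption on the parameters and no Poisson, stationarity or moment assumption on the initial law. If no line goes straight forever, every reversible initial law is a mixture of Poisson laws. We also extend the construction to arbitrary local rules, oblique lines and weight measures of infinite mass. This produces the self-similar systems that those authors predicted.

## 1. Results

### 1.1 Previous work

In a *Poisson–Kirchhoff system* (PKS) [1], weighted lines move up or right in the quadrant. They start from a random set of weighted points on the two open half-axes. This set is locally finite, has distinct positions, and is independent of the dynamics.

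To *divide* a weight $s$ means to draw $w\sim F(s,\cdot)$ and emit a horizontal line of weight $w$ and a vertical line of weight $s-w$. The rules are:

- The weight $0$ is divided at the points of a planar Poisson process of rate $\lambda_0$.
- A vertical line of weight $s$ is divided at rate $\lambda_V(s)$ and turns at rate $\tau_V(s)$. Horizontal lines use $\lambda_H,\tau_H$.
- When two lines of total weight $s$ meet, they merge into a vertical line with probability $p_V(s)$, merge into a horizontal line with probability $p_H(s)$, and vanish with probability $p_0\mathbf 1_{s=0}$. Otherwise $s$ is divided.

An initial law is *reversible* if the system is a.s. locally finite and the law of its drawing in every box $[0,a]\times[0,b]$ is invariant under the half-turn of the box.

Call a pair $\nu=(\nu_V,\nu_H)$ of finite measures on ℝ **balanced** if, with $h=\nu_V*\nu_H$,

$$\tau_V\nu_V=\tau_H\nu_H,\qquad \lambda_V\nu_V=p_Vh,\qquad \lambda_H\nu_H=p_Hh,\qquad \lambda_0=p_0h(\{0\}),$$

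and, for $h$-a.e. $s$, $F(s,\cdot)$ is the conditional law of $w$ given $u+w=s$ under $\nu_V(du)\nu_H(dw)$. Let $\Pi_\nu$ be the law of two independent Poisson processes with intensities $dx\,\nu_V$ and $dy\,\nu_H$.

The main results of [1], Theorems 1 and 2, say that $\Pi_\nu$ is reversible if $\nu$ is balanced and both measures are absolutely continuous, or both are supported on ℤ. A version for general finite measures is stated there without proof. Necessity is argued heuristically, for Poisson initial data only. The last section of [1] proposes three extensions: rules depending on both incoming weights, oblique lines, and measures of infinite mass leading to self-similar systems.

Casse [2, Theorem 4] later treated unweighted horizontal and vertical lines. He gave sufficient conditions for a Poisson law to be stationary and for the half-turned system to follow another rule of the same kind. Related finite-intensity particle constructions, with many directions, appear in [3, 4, 5]. I know of no earlier classification of reversible PKS and no construction with infinite mass.

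### 1.2 Classification

**Theorem 1.** *Fix any PKS.*

*(a) If $\nu$ is balanced, then $\Pi_\nu$ is reversible.*

*(b) There is a reversible initial law under which, with positive probability, both axes carry lines, if and only if there is a balanced pair of non-zero finite measures.*

*(c) If an initial law is reversible and its drawing a.s. contains no infinite half-line, then it is a mixture of laws $\Pi_\nu$ with $\nu$ balanced.*

The hypothesis in (c) cannot be dropped. Non-interacting lines placed on two independent, uniformly shifted lattices form a reversible system.

It is observed in [1] that exponential tilts give further reversible laws. Under positivity assumptions they give all of them.

**Corollary.** *Suppose conditions (L1)–(L5) of [1] hold, with the densities $g_V,g_H$ and the probabilities $p_V,p_H$ everywhere positive. Then the reversible initial laws are exactly the mixtures of the empty configuration and the Poisson laws with densities $(e^{\gamma s}g_V,e^{\gamma s}g_H)$, where $\gamma$ makes both integrable.*

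### 1.3 General line systems

Let $E$ be a standard Borel space of *marks*. Each mark $u$ has a measurable direction $e(u)$, a unit vector with non-negative coordinates. Put $[u,w]=|\det(e(u),e(w))|$. The *line* $(p,u)\in\mathbb R\times E$ is $\{z:\det(e(u),z)=p\}$, marked by $u$. We identify sets of lines with counting measures.

Let $\mathcal C$ consist of the empty set, the single marks, and the unordered pairs of non-parallel marks. For $c\in\mathcal C$, let $c_z$ be the set of lines through $z$ with marks $c$. A *node* $(z,c,c')$ means that the lines $c_z$ stop at $z$ and the lines $c'_z$ start there.

A *rule* is a kernel $k(c,dc')$ on $\mathcal C$, with total mass $\kappa(c)$ and $k(\varnothing,\{\varnothing\})=0$.

- For $c=\varnothing$, it is a rate per unit area.
- For a single mark, it is a finite rate per unit length.
- For a pair, it is a subprobability. With probability $1-\kappa(c)$ the lines cross unchanged, without a node.

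For a measure $\nu$ on $E$, let $\Pi=\Pi_\nu$ be the Poisson law on lines with intensity $dp\,\nu(du)$. Let $m_\nu$ be the measure on $\mathcal C$ with mass $1$ at $\varnothing$, equal to $\nu$ on single marks and to $\frac12[u,w]\nu(du)\nu(dw)$ on pairs. The *flux* is

$$M(dc,dc')=M_\nu(dc,dc')=m_\nu(dc)\,k(c,dc').$$

A star denotes exchange of $c$ and $c'$. A PKS is a case with $E=\{V,H\}\times\mathbb R$ and $\kappa=1$ on pairs.

A realisation consists of the initial lines $\eta_0$ and the point measure $N$ of nodes in the quadrant. The *time* of $z=(x,y)$ is $t(z)=x+y$. A *staircase* is a finite union of boxes with a corner at the origin. For a staircase $D$, put

$$\eta_D=\eta_0+\sum_{(z,c,c')\in N,\ z\in D}(c'_z-c_z),$$

and define $\eta_t$ in the same way with $D=\{t(z)\le t\}$. Thus $\eta_D$ consists of the full lines carrying the segments that leave $D$, together with the initial lines that miss $D$.

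The *drawing* in a box consists of its entering lines and its nodes. The system is *stationary* if the law of the drawing is unchanged when the box is translated.

For a set of lines $\eta$, the possible locations and inputs of nodes are recorded by the measure

$$A_\eta(g)=\int g(z,\varnothing)\,dz+\sum_{\ell\in\eta}\int_\ell g(z,\{u_\ell\})\,|dz|+\sum_{\{\ell,\ell'\}\subset\eta}g(\ell\cap\ell',\{u_\ell,u_{\ell'}\}),$$

where the last sum is over non-parallel pairs. The system *follows the rule* $k$ if, for every predictable $Z\ge0$,

$$\mathbb E\int Z\,dN=\mathbb E\int Z(z,c,c')\,A_{\eta_{t(z)-}}(dz,dc)\,k(c,dc').\tag{1}$$

Here $z$ ranges over the quadrant. For locally finite systems without simultaneous nodes, (1) and the initial law determine the law of the system [6]. The formula also makes sense when lines are dense.

**Theorem 2 (finite mass).** *Let $\nu$ and $\kappa$ be finite. Assume that the Markov chain on $E$ with rates $k(\{u\},\{du'\})$ does not explode, and that the two marginals of $M$ are equal.*

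*Then the system started from $\Pi$ is locally finite and stationary. Each $\eta_t$ and $\eta_D$ has law $\Pi$, and $N$ has intensity $dz\,M$. The half-turned drawing follows the rule $\hat k$ defined by $m_\nu\hat k=M^*$, with initial law $\Pi$. In particular, the system is reversible if and only if $M=M^*$.*

This contains Theorems 1 and 2 of [1] and Theorem 4 of [2].

**Theorem 3 (infinite mass).** *Let $\nu$ be σ-finite, let $M=M^*$, and assume that for every $u$,*

$$r(u):=\kappa(\{u\})+\int[u,w]\,\kappa(\{u,w\})\,\nu(dw)<\infty .$$

*Choose $E_j\uparrow E$ with $\nu(E_j)<\infty$ and $r_j:=\sup_{E_j}r<\infty$. Then there is a stationary, reversible system $(\eta_0,N)$ satisfying (1), with the following properties.*

- *Each bounded region contains finitely many nodes involving a mark in $E_j$, and no two nodes have the same time.*
- *Each $\eta_t$ and $\eta_D$ has law $\Pi$, and $N$ has intensity $dz\,M$.*

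The hypothesis on $r$ says only that each line has a finite mean interaction rate. Theorem 3 asserts existence; I do not claim uniqueness.

**Theorem 4 (self-similar systems).** *Let $\beta>0$ and $\nu_V=\nu_H=s^{-1-\beta}ds$ on $(0,\infty)$. Consider the following rule.*

- *A line of weight $s$ is divided at rate $s^{-\beta}$, with $w$ uniform on $(0,s)$.*
- *Meeting lines of weights $u,w$ merge into a vertical line with probability $(uw)^{1+\beta}(u+w)^{-2-2\beta}$, and into a horizontal line with the same probability. Otherwise they cross unchanged.*

*Theorem 3 applies, and the system can be chosen invariant in law under $(z,s)\mapsto(\rho^\beta z,\rho s)$ for all $\rho>0$.*

*If $\beta\in(0,2)\setminus\{1\}$, the total weights entering and leaving any given box are a.s. equal, sums being compensated when $\beta>1$. The potential of [1] therefore exists as a self-similar random field with stationary increments. Its increments along down-right staircase paths are independent and $\beta$-stable.*

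For these power laws the division kernel of [1] is undefined, because $\nu_V*\nu_H$ has infinite density. This is why the rule depends on both incoming weights.

## 2. Finite mass

### 2.1 The sweep

We build the drawing with a moving front, as in Arak and Surgailis [3]. Fix an open box $\Lambda$ with a corner at the origin, and let $T$ be the time of its opposite corner. Keep only lines hitting $\Lambda$ and nodes in $\Lambda$. Put

$$Q_\Lambda(\eta;dz,dc,dc')=\mathbf 1_\Lambda(z)A_\eta(dz,dc)k(c,dc').$$

Call $\eta$ *generic* if its lines are geometrically distinct and distinct pairs meet at distinct times. The probability of no node during $(s,t)$ is

$$S_\eta(s,t)=\exp\big(-Q_\Lambda(\eta;\,|c|\le1,\ s<t(z)<t)\big)\prod(1-\kappa(c)),$$

where the product is over the pairs of $\eta$ that meet in $\Lambda$ during $(s,t)$. From state $\eta$ at time $s$, the next node has law

$$\mathbf 1_{t(z)>s}\,S_\eta(s,t(z))\,Q_\Lambda(\eta;dz,dc,dc'),$$

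and the state becomes $\eta-c_z+c'_z$. We kill the process if it reaches a non-generic state or if its nodes accumulate. Formula (1) holds until then.

We may equally use the time $x+\theta y$ for any $\theta>0$, or fill a staircase one box at a time. To see this, give each segment its own clock and its own variables deciding outcomes. Every node is determined by what lies south-west of it, so these procedures produce the same drawing whenever they succeed.

Along a line we have $dp\,|dz|=dz$, and at an intersection $dp\,dp'=[u,w]\,dz$. The Mecke formula [7] therefore gives

$$\int\Pi(d\eta)\int A_\eta(dz,dc)\,g(z,c,\eta-c_z)=\int g(z,c,\xi)\,dz\,m_\nu(dc)\,\Pi(d\xi).\tag{2}$$

### 2.2 Proof of Theorem 2

The argument is a form of Kelly's time-reversal criterion [8].

Both marginals of $M$ equal the σ-finite measure $\kappa m_\nu$. Disintegrating $M^*$ gives a rule $\hat k$ with the same total mass $\kappa$, and hence the same function $S$.

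By (2), $\Pi Q_\Lambda$ is the image of $\Pi(d\xi)\,dz\,M(dc,dc')$, the states before and after the node being $\xi+c_z$ and $\xi+c'_z$. Reversing a step therefore turns $\Pi Q_\Lambda$ into $\Pi\hat Q_\Lambda$. By induction and Tonelli's theorem, reversing $n$ steps turns $\Pi Q_\Lambda^{\otimes n}$ into $\Pi\hat Q_\Lambda^{\otimes n}$.

Consider histories with exactly $n$ nodes before time $t$, visiting the states $\eta^0,\dots,\eta^n$. With $t_0=0$ and $t_{n+1}=t$, their density with respect to $\Pi Q_\Lambda^{\otimes n}$ is

$$\mathbf 1\{t_0<t_1<\dots<t_{n+1},\ \text{all }\eta^i\text{ generic}\}\prod_{i=0}^nS_{\eta^i}(t_i,t_{i+1}).\tag{3}$$

The same expression is the density, with respect to $\Pi\hat Q_\Lambda^{\otimes n}$, for the process run backwards from time $t$ with rule $\hat k$.

Let $\chi(\eta,t)\le1$ be the probability that this backward process, started at $\eta$, reaches time $0$ alive. Let $\Psi(\eta;dt)$ be a finite kernel into $(0,T]$. Integrating (3) against $\Psi(\eta^n;dt)$, reversing, and summing over $n$ gives

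$$\mathbb E\int\mathbf 1_{\text{alive at }t-}\,\Psi(\eta_{t-};dt)=\int\Pi(d\eta)\int\chi(\eta,t)\,\Psi(\eta;dt).\tag{4}$$

Take $\Psi$ to be $Q_\Lambda$, weighted by a test function. By (1) and (4), the intensity of the transitions is at most $\Pi Q_\Lambda$. Its marginal on the new state is absolutely continuous with respect to $\Pi$, so a.s. only generic states occur.

The expected number of nodes other than those with $|c|=|c'|=1$ is at most $2|\Lambda|(\kappa(\varnothing)+\nu(E)^2)$. Between such nodes, finitely many lines follow a non-explosive chain. So the process is a.s. never killed.

Taking $\Psi=\delta_t$ now shows that $\chi(\cdot,t)=1$ $\Pi$-a.e., for each $t$. We have $\chi(\eta,t)\ge S_\eta(t',t)\chi(\eta,t')$ whenever $t'<t$ is not a meeting time. Letting $t'\uparrow t$ through rationals shows that, for $\Pi$-a.e. $\eta$, $\chi(\eta,t)=1$ for all $t$. Hence

$$\mathbb E\int\Psi(\eta_{t-};dt)=\int\Pi(d\eta)\,\Psi(\eta;(0,T]).\tag{5}$$

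In particular $\eta_t\sim\Pi$. Also the nodes, together with the set $\xi$ of lines not involved in them, have intensity $dz\,M(dc,dc')\,\Pi(d\xi)$.

The half-turn reverses time and preserves $\Pi$, lengths and areas. So (3) with $t=T$ identifies the half-turned drawing. Its node intensity is $dz\,M^*$, which gives the criterion for reversibility.

Finally, fill a staircase one box at a time. If $\eta_D\sim\Pi$, the lines entering the next box are Poisson and independent of the other lines. They are replaced by lines with the same law, so the new state again has law $\Pi$. This proves stationarity. ∎

### 2.3 Proof of Theorem 1(a)

For a PKS, the chain in Theorem 2 alternates between $(V,s)$ and $(H,s)$, so it does not explode. It remains to show that **$M_\nu$ is symmetric if and only if $\nu$ is balanced**.

Let $\bar F_s$ be the law of the pair obtained by dividing $s$. On pairs, the input marginal of $M_\nu$ is $\nu_V\otimes\nu_H$, and the output marginal is a mixture of the $\bar F_s$. Symmetry thus forces $\nu_V\otimes\nu_H=\int h(ds)\bar F_s$, which is the condition on $F$.

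Given this, the pair-to-pair part of $M_\nu$ is a mixture of the measures $\bar F_s\otimes\bar F_s$, so it is symmetric. Comparing the two turns, each split with its merge, and creation with annihilation gives exactly the other four conditions. ∎

## 3. The converse

Let $P$ be any reversible initial law of a PKS. We prove Theorem 1(b) and (c).

### Step 1. $PQ_\Lambda$ is symmetric

Fix $\Lambda$. For a given drawing, $x+\theta y$ separates all intersections of its supporting lines, except for finitely many $\theta$. By Fubini, some deterministic $\theta>0$ does so almost surely. Use this time function, so that all states are generic.

Let $J(dz,dc,dc',d\xi)$ be the intensity of nodes together with the lines $\xi$ not involved in them. Put

$$\alpha^-(g)=\mathbb E\int_\Lambda A_{\eta_{t(z)-}}(dz,dc)\,g(z,c,\eta_{t(z)-}-c_z),$$

and define $\alpha^+$ in the same way using $\eta_{t(z)}$. Applying (1) to the drawing and to its half-turn gives

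$$J=\alpha^-k,\qquad J^*=\alpha^+k.\tag{6}$$

We claim that $\alpha^-=\alpha^+$. On $\{|c|\le1\}$ this holds because that part of $A_\eta$ has no atoms in time. On pairs $\kappa=1$, so $\alpha^-$ and $\alpha^+$ are the input and output marginals of $J$. We compare these in two parts.

- By (6) and the case just treated, nodes with $|c|=2$, $|c'|\le1$ have the same intensity, after exchange, as nodes with $|c|\le1$, $|c'|=2$.
- For pair-to-pair nodes, let $\sigma(dz,ds,d\xi)$ be the marginal of $J$, where $s$ is the conserved total weight. The first identity in (6) shows that the output marginal is $\sigma\bar F_s$. The second shows that the input marginal is also $\sigma\bar F_s$.

The claim follows, and hence $J=J^*$.

These measures may be infinite, so we localise. Let $K_n$ be the set of generic states with at most $n$ lines, each with $\kappa\le n$, whose meeting times are at least $1/n$ apart. The sets $K_n$ exhaust the generic states.

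The number of sojourns in states of $K_n$ has finite mean. Indeed, apart from the first and last, each sojourn is of one of three kinds.

- It ends with a node having $|c|\le1$. These have finite mean number by the first identity in (6).
- It begins with a node having $|c'|\le1$. These have finite mean number by the second identity.
- It begins and ends at meeting times of its state, so it lasts at least $1/n$.

For $B\subset K_n$,

$$\mathbf 1_B(\eta_t)-\mathbf 1_B(\eta_0)=\sum_{\text{nodes},\ t(z)\le t}\big(\mathbf 1_B(\xi+c'_z)-\mathbf 1_B(\xi+c_z)\big).$$

Both sums are integrable, and they have equal means because $J=J^*$. Thus $\eta_t\sim P$ for every $t\le T$.

Now take $g\ge0$ bounded and supported on $\{\xi+c_z\in K_n\}$. In the definition of $\alpha^-(g)$, replace $\eta_{t-}$ by $\eta_{i\delta}$ for $t\in(i\delta,(i+1)\delta]$. The resulting expectation is

$$\int P(d\eta)\int_\Lambda A_\eta(dz,dc)\,g(z,c,\eta-c_z).$$

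As $\delta\to0$ the random integrals converge a.s. to the original one. They are bounded by a constant times the number of sojourns in $K_n$. So the displayed quantity equals $\alpha^-(g)$, and $PQ_\Lambda=J$ is symmetric.

### Step 2. Extension to the plane

By reversibility, the half-turn of $\eta_T$ has the law of $\eta_0$. Since $\eta_T\sim P$, the initial lines hitting $\Lambda$ are themselves invariant in law under the half-turn of $\Lambda$. Composing the half-turns of two nested boxes shows that $P$ is translation invariant.

Extend $P$ to a translation-invariant law on locally finite sets of horizontal and vertical lines in the whole plane. Let $Q(\eta;\cdot)=A_\eta k$ on the whole plane, and call its triples $(z,c,c')$ *moves*.

Step 1 applies to every box containing a given $\Lambda$. By a monotone class argument, $PQ_\Lambda$ is therefore symmetric as a measure on whole configurations. Hence $PQ$ is symmetric.

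### Step 3. Mortal lines

In a move, a vertical input line *persists* if there is a vertical output line, possibly with another weight. Otherwise it *dies*. A vertical output without a vertical input is *born*. The same terms apply to horizontal lines. Lines not involved in the move persist.

A line of $\eta$ is *mortal of order 0* if it dies in a set of moves of positive $Q(\eta;\cdot)$-measure. It is mortal of order $n+1$ if it is mortal of order $n$, or becomes so after a set of moves of positive measure. A line of no finite order is *immortal*. Every vertical line meets every horizontal line, so mortality depends only on the marks of the lines, not on their positions.

By definition, $Q(\eta;\cdot)$-almost every move keeps all immortal lines alive and immortal. By symmetry, the same holds for the reverse of $PQ$-almost every move. Thus:

> (∗) For $PQ$-almost every move, the lines that die or are born are mortal, and the positions of the immortal lines are unchanged.

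**Lemma 5.** *For every bounded interval $I$, the law $P$ is unchanged when the mortal vertical lines with abscissa in $I$ are moved to independent uniform positions in $I$. The same holds for horizontal lines.*

*Proof.* Describe a tagged vertical line by its abscissa $x$ and by $\zeta=(\text{its weight, all other lines})$. Let $C(dx,d\zeta)$ be the intensity of these data under $P$, restricted to $x\in I$. For $f(x,\zeta)\ge0$, let $\bar f(\zeta)$ be its average over $x\in I$.

Call a set $B$ of values of $\zeta$ *good* if $\int_Bf\,dC=\int_B\bar f\,dC$ for all $f\ge0$. Subsets and countable unions of good sets are good. If $d(\zeta)$ is finite and non-negative and $\int fd\,dC=\int\bar fd\,dC$ for all $f$, then $\{d>0\}$ is good.

Take $\Lambda=(-L,L)^2$ with $I\subset(-L,L)$. Let $d(\zeta)$ be the $Q_\Lambda$-mass of the moves killing the tagged line. It is finite and does not depend on $x$. By symmetry, $\int fd\,dC$ is an integral over moves in which a vertical line is born.

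Such a move is a creation, or a split or turn of a horizontal line. In each case the new abscissa is Lebesgue distributed, and the resulting $\zeta$ does not depend on it. So $\{d>0\}$ is good. Letting $L\to\infty$ shows that mortality of order 0 defines a good set.

Next let $R(\zeta,d\zeta')$ be the kernel of $Q_\Lambda$-moves in which the tagged line persists. It is also finite and does not depend on $x$. The measure $C(dx,d\zeta)R(\zeta,d\zeta')$ is symmetric in $\zeta,\zeta'$. For good $B$,

$$\int f\,R(\cdot,B)\,dC=\int_BRf\,dC=\int_BR\bar f\,dC=\int\bar f\,R(\cdot,B)\,dC.$$

So $\{R(\cdot,B)>0\}$ is good. Let $L\to\infty$ and induct on the order. The set of all mortal $\zeta$ is good.

Now take $f=\Phi(\eta)/n$, where $\Phi\ge0$ and $n$ is the number of mortal vertical lines in $I$. This shows that moving one uniformly chosen such line to a uniform position preserves $P$. Under repeated application every one of them is eventually moved, which proves the lemma. ∎

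Let $n_a$ be the number of mortal vertical lines in $(0,a]$. By Birkhoff's theorem, $n_a/a$ converges a.s. in $[0,\infty]$. By Lemma 5, $n_1$ has the law of a mixed $\mathrm{Bin}(n_a,1/a)$ variable, for every $a\ge1$. Since $n_1<\infty$ a.s., the limit is a.s. finite.

### Step 4. Extracting a balanced pair

Immortal lines may have infinite density, so we discount them. Put $\omega=1$ on mortal lines. For an immortal vertical line, let $\omega$ be the minimum of $1$ and the distance to the next immortal vertical line on its right. Then $\omega>0$, and the immortal lines in $(0,a]$ have total $\omega$ at most $a+1$.

Let $W_V^a=\sum\omega\,\delta_{\text{weight}}$, summed over the vertical lines in $(0,a]$. By Birkhoff's theorem, as $a\to\infty$ through integers, $W_V^a/a$ converges weakly a.s. to the random finite measure

$$\nu_V=\mathbb E[W_V^1\mid\mathcal I],$$

where $\mathcal I$ is the σ-field invariant under the unit horizontal translation. Define $\omega$ on horizontal lines, $W_H^a$ and $\nu_H$ in the same way.

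The pair $\nu=(\nu_V,\nu_H)$ is invariant under both unit translations, and $W_H^1$ is invariant under horizontal translations. Conditioning successively on the two invariant σ-fields gives

$$\mathbb E[W_V^1\mid\nu]=\nu_V,\qquad \mathbb E[W_H^1\mid\nu]=\nu_H,\qquad \mathbb E[W_V^1\otimes W_H^1\mid\nu]=\nu_V\otimes\nu_H.\tag{7}$$

For $G,f\ge0$, apply the symmetry of $PQ$ to the function

$$G(\nu)\,f(c,c')\,\mathbf 1_{z\in(0,1]^2}\prod_{\ell\in c_z}\omega(\ell).$$

By (∗), almost every move preserves $\nu$, and the product of $\omega$ over its inputs equals the product over its outputs. Using (7), we obtain

$$\mathbb E[G(\nu)M_\nu(f)]=\mathbb E[G(\nu)M_\nu^*(f)].$$

Thus $M_\nu(f)=M_\nu^*(f)$ a.s. Both measures are finite on $\{\kappa(c),\kappa(c')\le n\}$, so countably many $f$ determine them. By §2.3, **$\nu$ is a.s. balanced**.

By (7), $\omega>0$ and translation invariance, there are a.s. no vertical lines on $\{\nu_V=0\}$. The same holds for horizontal lines. Together with part (a), this proves Theorem 1(b).

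### Step 5. The Poisson property

At each step of the actual dynamics, the law of the next node is absolutely continuous with respect to $Q(\eta;\cdot)$. An immortal initial line therefore never dies, and draws an infinite half-line. Under the hypothesis of (c), all lines are thus mortal and $\omega\equiv1$.

We finish with the classical argument characterising mixed Poisson processes (see [9]). Let $f,g\ge0$ be continuous and compactly supported on $(0,\infty)\times\mathbb R$. Put $\varphi_f(u)=\int(1-e^{-f(x,u)})\,dx$. Write $(x_i,u_i)$ and $(y_j,w_j)$ for the initial points.

Resampling the positions in $(0,a]$ on both axes does not change $\nu$. So, for bounded $G$ and large $a$, Lemma 5 gives

$$\mathbb E\Big[G(\nu)e^{-\sum f(x_i,u_i)-\sum g(y_j,w_j)}\Big]=\mathbb E\Big[G(\nu)\prod_{0<x_i\le a}\Big(1-\frac{\varphi_f(u_i)}a\Big)\prod_{0<y_j\le a}\Big(1-\frac{\varphi_g(w_j)}a\Big)\Big].$$

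As $a\to\infty$, the right side tends to $\mathbb E[G(\nu)e^{-\nu_V(\varphi_f)-\nu_H(\varphi_g)}]$. Given $\nu$, the initial law is therefore $\Pi_\nu$. This proves Theorem 1(c). ∎

### Proof of the Corollary

Every line can split and then die by merging with its offspring. So every line is mortal, and the computation in Step 5 applies. It remains to list the balanced pairs.

Let $\nu'\ne(0,0)$ be balanced, and put $h'=\nu'_V*\nu'_H$. The split conditions force $h'\neq0$. Since $\nu'_V\otimes\nu'_H=\int h'(ds)\bar F_s$, the two measures have positive densities, say $\phi_Vg_V$ and $\phi_Hg_H$. The same identity gives $\phi_V(u)\phi_H(w)=\frac{dh'}{dh}(u+w)$ a.e.

The split conditions give $\phi_V=\phi_H=dh'/dh$ a.e. This positive measurable function solves Cauchy's exponential equation a.e., so it equals $e^{\gamma s}$ a.e. Conversely, these pairs and $(0,0)$ are balanced. ∎

## 4. Infinite mass

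### 4.1 Cutoff systems

Assume the hypotheses of Theorem 3. By symmetry of $M$,

$$M(c\cup c'\text{ meets }E_j)\le2\int_{E_j}r\,d\nu<\infty.\tag{8}$$

Let $k_n(c,dc')=\mathbf 1_{c\cup c'\subset E_n}k(c,dc')$. Its flux $M_n$ is finite and symmetric, and its rates are bounded. Apply Theorem 2 on $E_n$, and let the remaining Poisson lines go straight.

We obtain stationary reversible systems $(\eta^n_0,N_n)$ whose states have law $\Pi$, and which satisfy (1) for $k_n$, as well as (5). We need three estimates that are uniform in $n$.

**Lemma 6.** *Let $\Gamma$ be a fixed set of at most two lines which do not meet during $(s,s+\delta)$, and let $\xi\sim\Pi$. The cutoff systems started at time $s$ from $\xi$ and from $\xi+\Gamma$ can be coupled so that, outside an event of probability at most $\delta\sum_{\ell\in\Gamma}r(u_\ell)$, they have the same nodes during $(s,s+\delta)$ and none of these involves $\Gamma$.*

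*Proof.* Run the system from $\xi$ and let the lines of $\Gamma$ pass through it without effect. Give these lines their usual clocks. At each of their meetings, toss a coin with the usual probability of a node. The two systems can be made to agree until a clock rings or a coin succeeds.

A line travels a length at most $\delta$ in time $\delta$. By (5), applied to the system started from $\xi$, the expected number of rings and successes on a line with mark $u$ is at most $\delta r(u)$. ∎

Fix $j$ and $T$. Let $B$ be the set of nodes with time at most $T$ that involve a mark in $E_j$.

**Lemma 7.** *Let $Y_{n,\delta}$ count the nodes of $N_n$ in $B$ that are followed by another node in $B$ less than $\delta$ later. Then $\sup_n\mathbb EY_{n,\delta}\to0$ as $\delta\to0$. Moreover, the variables $N_n(B)$ are uniformly integrable.*

*Proof.* Nodes together with the remaining lines have intensity $dz\,M_n\,\Pi(d\xi)$. By (8), the system started from $\xi$ alone has a node in $B$ within time $\delta$ with probability at most $C\delta$, where $C$ depends only on $j,T$. The Markov property and Lemma 6, with $\Gamma=c'_z$, give

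$$\mathbb EY_{n,\delta}\le\int_B\min\Big(1,\ C\delta+\delta\sum_{u\in c'}r(u)\Big)\,dz\,M(dc,dc').$$

This tends to $0$ by dominated convergence. Uniform integrability follows from $N_n(B)\le T/\delta+1+Y_{n,\delta}$. ∎

Let $g(z,c)\ge0$ be bounded and supported on $\{z\in\mathbb R_+^2,\ t(z)\le T,\ c\subset E_j\}$. Put

$$\mathcal A_n(g)=\int g\,A_{\eta^n_{t(z)-}}(dz,dc),\qquad \mathcal A_n^\delta(g)=\sum_iA_{\eta^n_{i\delta}}\big(g\,\mathbf 1_{i\delta<t(z)\le(i+1)\delta}\big).$$

**Lemma 8.** $\ \mathbb E|\mathcal A_n^\delta(g)-\mathcal A_n(g)|\le4\delta r_j\int g\,dz\,dm_\nu$.

*Proof.* By (2) and (5), both variables have mean $\int g\,dz\,dm_\nu$. A pair $(z,c)$ counted in $\mathcal A_n^\delta$ is also counted in $\mathcal A_n$, unless a line of $c_z$ takes part in a node during $(i\delta,t(z))$. By (2) and Lemma 6,

$$\mathbb E\big(\mathcal A_n^\delta(g)-\mathcal A_n(g)\big)^+\le2\delta r_j\int g\,dz\,dm_\nu.$$

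The negative part has the same mean. ∎

### 4.2 Proof of Theorem 3

**Compactness.** Regard $X_n=(\eta_0^n,N_n)$ as one point measure on the disjoint union of the space of lines and the space of nodes. Its intensity is bounded by the σ-finite measure $\Theta=(dp\,\nu)\oplus(dz\,M)$.

Partition this space into countably many Borel sets of finite $\Theta$-measure. By the Borel isomorphism theorem, each piece has a compact metric topology generating its Borel sets. Give the whole space the disjoint-union topology.

The $X_n$ are then tight in the vague topology. Pass to a subsequence and use Skorokhod's representation, so that $X_n\to X=(\eta_0,N)$ a.s. By Fatou's lemma, $X$ has intensity at most $\Theta$. Continuous compactly supported functions are dense in $L^1(\Theta)$, so

$$X_n(f)\to X(f)\quad\text{in probability, for every }f\in L^1(\Theta).\tag{9}$$

The auxiliary topology plays no further role.

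**Nodes.** By (8), $N(B)<\infty$ a.s. For bounded $f$ supported on $B$, Lemma 7 upgrades (9) to convergence in $L^1$. Hence $N$ has intensity exactly $dz\,M$.

By (9), the probability that some interval $(i\delta,(i+1)\delta]$ contains the times of two nodes of $N$ in $B$, counted with multiplicity, is at most $\sup_n\mathbb EY_{n,\delta}$. Letting $\delta\to0$, and then $j,T\to\infty$, excludes simultaneous nodes.

**States.** Let $\phi$ be a bounded function on lines, supported on $[-L,L]\times E_j$. Let $D$ be a staircase or a triangle $\{t(z)\le t\}$. By (8), $\eta_D(\phi)=X(f)$ for some $f\in L^1(\Theta)$. So $\eta_D^n(\phi)\to\eta_D(\phi)$ in probability, and $\eta_D\sim\Pi$.

Restricted to marks in $E_j$, the path $t\mapsto\eta_t$ is a right-continuous step function. It is a set of lines at all rational times, and hence at all times.

Bounded continuous functions of finitely many variables $\eta(\phi)$ are dense in $L^1(\Pi)$. Since all the states have law $\Pi$, it follows that

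$$\Phi(\eta_D^n)\to\Phi(\eta_D)\quad\text{in }L^1,\text{ for every }\Phi\in L^1(\Pi).\tag{10}$$

**Symmetries.** The drawing in any box, and its half-turn, are determined by the entering lines, the leaving lines and the nodes. Their finite-dimensional laws are laws of variables $X(f)$ with $f\in L^1(\Theta)$. By (9), stationarity and reversibility pass to the limit.

**Dynamics.** Define $\mathcal A(g)$ and $\mathcal A^\delta(g)$ for the limit system as in §4.1. By (10), $\mathcal A_n^\delta(g)\to\mathcal A^\delta(g)$ in $L^1$ for each $\delta$. By the step-function property, $\mathcal A^\delta(g)\to\mathcal A(g)$ a.s. as $\delta\to0$.

Lemma 8 shows that $\mathcal A^\delta(g)$ is Cauchy in $L^1$, so this convergence also holds in $L^1$. A second application of Lemma 8 gives $\mathcal A_n(g)\to\mathcal A(g)$ in $L^1$.

Let $f\ge0$ be bounded and supported on $\{s<t(z)\le T,\ c\cup c'\subset E_j\}$. Put $g(z,c)=\int f(z,c,c')k(c,dc')$. This function is bounded, by (8) and $r_j<\infty$. Let $G$ be a bounded continuous function of finitely many $X(f_i)$, where each $f_i\in L^1(\Theta)$ vanishes on nodes with time greater than $s$. For $n\ge j$, formula (1) for the cutoff system reads

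$$\mathbb E[G(X_n)N_n(f)]=\mathbb E[G(X_n)\mathcal A_n(g)].$$

Both sides converge, so $\mathbb E[G(X)N(f)]=\mathbb E[G(X)\mathcal A(g)]$. The products $Gf$ generate the predictable σ-field. A monotone class argument gives (1). ∎

### 4.3 Proof of Theorem 4

The merging probability is at most $4^{-1-\beta}$, so the rule is admissible. For either direction, the merging flux is $(u+w)^{-2-2\beta}du\,dw$. The splitting flux is

$$s^{-1-\beta}ds\cdot s^{-\beta}\cdot s^{-1}\mathbf 1_{0<w<s}\,dw,$$

which is the same measure when $s=u+w$. Thus $M=M^*$. Also

$$r(u)=u^{-\beta}+2u^{1+\beta}\int_0^\infty(u+w)^{-2-2\beta}dw=\Big(1+\frac2{1+2\beta}\Big)u^{-\beta}.$$

So Theorem 3 applies with $E_j=\{s\ge e^{-j}\}$.

To obtain scale invariance, replace the $n$-th cutoff by $\{s\ge e^{-U_n}\}$, where $U_n$ is independent and uniform on $[n,2n]$. All the estimates and invariances above hold conditionally on $U_n$, so §4.2 applies unchanged.

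The map $(z,s)\mapsto(\rho^\beta z,\rho s)$ preserves $\Pi$, $\Theta$ and the rule, and shifts $U_n$ by $-\log\rho$. It therefore changes the law of $X_n$ by at most $|\log\rho|/n$ in total variation. By (9), the limit is invariant for every $\rho>0$.

Finally, let $\beta\in(0,2)\setminus\{1\}$. Add a box $\Lambda$ to a staircase $D$ so that $D\cup\Lambda$ is again a staircase. Consider the sum of the weights at least $\varepsilon$ over the lines of $\eta$ hitting $\Lambda$, with its $\Pi$-mean subtracted if $\beta>1$. As $\varepsilon\to0$ it converges $\Pi$-a.s. to a $\beta$-stable variable $W(\eta)$.

In a cutoff system, nodes conserve weight and all sufficiently light lines go straight. Hence $W(\eta_D^n)=W(\eta^n_{D\cup\Lambda})$. Applying (10) to $\arctan W$ gives the same identity in the limit.

The signed weight crossed by a path with horizontal and vertical steps thus depends a.s. only on its endpoints. This defines the potential. Its stated properties follow from stationarity, scale invariance and $\eta_D\sim\Pi$. ∎
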